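\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1)}}

\title{\bf A Short Proof of Weighted Energy Decay\\
for 3D Klein--Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

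\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Komech and Kopylova on the
$|t|^{-3/2}$ decay in weighted energy norms for the 3D Klein--Gordon
equation with a generic potential. We show that the distorted Fourier
transform of a localized function has two square integrable derivatives in
the radial variable. The decay then follows from one integration by parts
argument, which covers low and high energies together.
\end{abstract}

\section{Introduction}

We consider the long time behavior of solutions to the Klein--Gordon equation
\begin{equation}\label{KG}
\ddot\psi(x,t)=\Delta\psi(x,t)-m^2\psi(x,t)-V(x)\psi(x,t),
\qquad x\in\R^3,\quad m>0.
\end{equation}
With $H=-\Delta+V$, it is equivalent to the system%
\footnote{In \cite{KK} the equation is printed with $+V\psi$, while the
resolvent formulas and the spectral condition refer to $-\Delta+V$. We choose
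the sign that agrees with the latter.}
\[
i\dot\Psi=\cH\Psi,\qquad
\Psi=\begin{pmatrix}\psi\\ \dot\psi\end{pmatrix},\qquad
\cH=\begin{pmatrix}0&i\\ -i(H+m^2)&0\end{pmatrix}.
\]
Let $\jp x=(1+|x|^2)^{1/2}$, and let $H^p_\si$ be the weighted Sobolev space
with the norm
\[
\|\psi\|_{H^p_\si}=\|\jp x^\si\jp\nabla^p\psi\|_{L^2(\R^3)}.
\]
As is well known, $\|\jp x^\si\psi\|_{H^p}$ is an equivalent norm, the dual
space is $H^{-p}_{-\si}$, and the Schwartz class $\cS$ is dense. We write
$L^2_\si=H^0_\si$ and $L^2_\infty=\bigcap_\si L^2_\si$.

The potential is real and measurable, and
\begin{equation}\label{V}
|V(x)|\le C\jp x^{-\beta}\quad\text{for some }\beta>3.
\end{equation}
As in \cite{JK,KK}, we suppose that zero is a regular point of $H$, that is,
neither an eigenvalue nor a resonance:
\begin{equation}\label{SC}
\mathbf M:=\Big\{\psi\in\bigcap_{\tau>1/2}H^1_{-\tau}:\ (1+A_0V)\psi=0\Big\}=0,
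\end{equation}
where $A_0$ is the convolution with $1/(4\pi|x|)$.

\begin{defin}
The weighted energy space is $\cF_\si=H^1_\si\oplus L^2_\si$.
\end{defin}

We prove that under these assumptions
\begin{equation}\label{decay}
\|e^{-it\cH}\cP_c\|_{\cL(\cF_\si,\cF_{-\si})}\le C|t|^{-3/2},
\qquad |t|\ge1,\quad \si>2,
\end{equation}
where $\cP_c$ is the Riesz projector onto the continuous spectrum of $\cH$.
This contains the main theorem of Komech and Kopylova \cite[Theorem 3.7]{KK},
in which $\si>5/2$ and $\nabla V$ also satisfies \eqref{V}. Estimates of this
type are the linear input in proofs of asymptotic stability of solitons.

We briefly review the earlier proofs. For the Schr\"odinger equation the decay
is due to Jensen and Kato \cite{JK}, who integrate by parts in Stone's formula.
For \eqref{KG} this meets an obstacle at high energies: as an operator
$\cF_\si\to\cF_{-\si}$, the spectral density does not decay, and neither do its
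derivatives. In \cite{KK} the obstacle is bypassed by a Born expansion with
three terms. The first term is estimated through the Bessel kernel of the free
group and a version of the Huygens principle from \cite{IKV}, the second
through a convolution in time, and the third by the method of \cite{JK}. The
proof in \cite{KKm}, which allows magnetic fields, combines the Born expansion
with Mourre and minimal velocity estimates. Kopylova \cite{K18} later removed
the condition on $\nabla V$ and obtained the decay in stronger norms. Her
recent paper \cite{K26} reaches $\si>3/2$ in dimension one, again with a Born
expansion at high energies. Our contribution is the proof, and we claim no
novelty for the range of the parameters.

The idea is to apply the spectral density to the data before estimating it.
It then becomes a product of two \emph{square integrable} functions, and the
obstacle disappears by the Cauchy--Schwarz inequality. Namely, let $P_c$ be the
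projector onto the continuous spectrum of $H$, and put
$\om(k)=\sqrt{k^2+m^2}$. Then
\begin{equation}\label{idea}
\big(e^{it\sqrt{H+m^2}}P_cf,\,g\big)
=\int_0^\infty e^{it\om(k)}\big(Ff(k),Fg(k)\big)_{L^2(S^2)}\,dk,
\end{equation}
where $F$ is the distorted Fourier transform in polar coordinates. The proof
has three parts.

\smallskip
I. If $f\in L^2_\si$, then $Ff$ belongs to $H^2$ as a function of $k$, and
$Ff(0)=0$. For $V=0$ this is the Plancherel theorem and Hardy's inequality.
The correction due to $V$ is controlled by $VR_0(k^2+i0)f$, where $R_0$ is the
free resolvent, and this function belongs to $H^2$ by the Plancherel theorem
in $k$.

II. The identity $FH=k^2F$ carries this bound over to the energy norms.

III. For any two such functions the integral \eqref{idea} is $O(|t|^{-3/2})$.
One cuts it at $k=|t|^{-1/2}$ and integrates by parts twice.

\smallskip
Thus we need no Born expansion, no Bessel functions or Huygens principle, no
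convolutions in time, and none of the threshold expansions or bounds for
derivatives of the resolvent from \cite{JK}. Apart from textbook analysis, we
quote only the classical facts {\bf A1} and {\bf A2} of Section \ref{sec:sp}.

The individual tools are known. The representation \eqref{idea} goes back to
Ikebe \cite{I} and Agmon \cite{A}. Integration by parts in the distorted
Fourier variable was used for local decay of Klein--Gordon waves at bounded
energies in \cite[Appendix A]{BC}, and in dimension one in \cite{LLSS,GPZ}.
Weighted bounds for wave operators, which are close in spirit to part I, are
used in \cite{LP}. Differentiating the resolvent equation at the cost of one
power of the weight per derivative is a device of \cite{JK}. The use of the
Plancherel theorem in the spectral parameter comes from Kato's theory of smooth
operators \cite{Ka66}; compare also the reversed Strichartz estimates of
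\cite{BG}.

Section 2 contains two lemmas on the free problem. In Section 3 we prove the
regularity of $Ff$ and deduce \eqref{decay}. The oscillatory integral is
estimated in the Appendix.

\section{Free Klein--Gordon equation}

Throughout the paper we fix $\si>2$ and set
\[
s=\frac\beta2-1>\frac12,\qquad Y_l=L^2_{s+l}\quad(l=0,1,2),\qquad X=L^2(S^2).
\]
Then $Y_2\subset Y_1\subset Y_0$, $Y_1\subset L^1$, and multiplication by $V$ is
bounded from $L^2_{-s}$ to $Y_2$.

\begin{defin}
$\cZ$ is the space of functions $b\in H^2(0,\infty;X)$ with $b(0)=0$, equipped
with the $H^2$ norm.
\end{defin}

\subsection{Spectral representation}

Every sphere $S\subset\R^3$ is covered by six graphs over the coordinate planes,
on each of which the area element is at most $\sqrt3$ times that of the plane.
Hence, for $\phi\ge0$,
\[
\int_S\phi\,dS\le2\sqrt3\sum_{n=1}^3\int_{\R^2}\sup_{y_n}\phi(y)\,dy^{(n)},
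\]
where $y^{(n)}$ denotes the two coordinates other than $y_n$. Taking
$\phi=|u|^2$ and using the embedding $H^s(\R)\subset L^\infty(\R)$, and then
taking $\phi=\jp y^{2-2\si}$, we get
\begin{equation}\label{sphere}
\int_S|u|^2\,dS\le C\|u\|_{H^s(\R^3)}^2,\qquad
\int_S\jp y^{2-2\si}\,dS\le C,
\end{equation}
with constants independent of $S$.

Let $\hat g$ be the unitary Fourier transform of $g$. The operator $-\Delta$ is
diagonalized by
\[
[\ga(k)g](\theta)=k\,\hat g(k\theta),\qquad k\ge0,\quad\theta\in S^2.
\]

\begin{lemma}\label{Lga}
i) Let $j=0,1,2$ and $g\in Y_j$. Then $\ga(\cdot)g\in C^j([0,\infty);X)$, and
\[
\sup_{k\ge0}\|\ga^{(j)}(k)g\|_X\le C\|g\|_{Y_j}.
\]
ii) For $g\in L^2_2$ we have $\|\ga(\cdot)g\|_{\cZ}\le C\|g\|_{L^2_2}$.
\end{lemma}

\begin{proof}
By density we may take $g\in\cS$. Then
\[
\ga^{(j)}(k)g=k\,\pa_k^j[\hat g(k\theta)]+j\,\pa_k^{j-1}[\hat g(k\theta)].
\]
By \eqref{sphere}, the $X$-norm of the first term is at most
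$C\|\nabla^j\hat g\|_{H^s}\le C\|g\|_{Y_j}$. The second term is bounded
pointwise by $C\|\jp x^{j-1}g\|_{L^1}\le C\|g\|_{Y_j}$. This proves i).

The norms of the two terms in $L^2(0,\infty;X)$ are at most
$\|\nabla^j\hat g\|_{L^2}$ and $j\||\xi|^{-1}\nabla^{j-1}\hat g\|_{L^2}$.
Hardy's inequality bounds the latter by $C\|\nabla^j\hat g\|_{L^2}$. Since
$\ga(0)=0$, this proves ii).
\end{proof}

\subsection{Free resolvent}

Let $R_0(z)=(-\Delta-z)^{-1}$. Its boundary value $R_0(k^2+i0)$ has the kernel
$e^{ik|x-y|}/(4\pi|x-y|)$. We put $K(k)=VR_0(k^2+i0)$ for $k\ge0$, so that
$K(0)=VA_0$. The kernel of the $j$-th derivative in $k$ is
\begin{equation}\label{ker}
K^{(j)}(k,x,y)=\frac{i^j}{4\pi}\,V(x)\,|x-y|^{j-1}e^{ik|x-y|}.
\end{equation}

\begin{lemma}\label{LK}
i) For $0\le j\le l\le2$, the function $K:[0,\infty)\to\cL(Y_l,Y_{l-j})$ is of
class $C^j$, and the operators $K^{(j)}(k):Y_l\to Y_{l-j}$ are compact and
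bounded uniformly in $k$.
\\
ii) For $j=0,1,2$ and $f\in L^2_\infty$,
\begin{equation}\label{smooth}
\int_0^\infty\|K^{(j)}(k)f\|_{Y_{2-j}}^2\,dk\le C\|f\|_{L^2_\si}^2.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step i)} Put $I_j(y)=\int\jp x^{-2s-2j}|x-y|^{2j-2}dx$. For any $s>1/2$,
\begin{equation}\label{I}
I_0(y)\le C,\qquad I_1(y)\le C,\qquad I_2(y)\le C\jp y^2.
\end{equation}
The last two bounds are obvious. For the first, each of the regions
$|x-y|\le|x|$ and $|x-y|>|x|$ contributes at most
$\int\jp x^{-2s}|x|^{-2}dx<\infty$.

Since $\beta=2s+2$, we have $\jp x^{s+l-j}|V(x)|\le C\jp x^{-s-j}$ for $l\le2$.
Hence the squared Hilbert--Schmidt norm of \eqref{ker}, as an operator
$Y_l\to Y_{l-j}$, is at most $C\int I_j(y)\jp y^{-2s-2l}dy$. This is finite when
$l\ge1$. When $j=l=0$, we integrate in $y$ first and obtain the finite bound
$C\int\jp x^{-2s-4}I_0(x)dx$. The modulus of \eqref{ker} does not depend on
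$k$, so i) follows by dominated convergence.

\step{ii} In polar coordinates centered at $x$,
\[
[K^{(j)}(k)f](x)=\frac{i^jV(x)}{4\pi}\int_0^\infty e^{ik\rho}\rho^{j-1}
\Big(\int_{|y-x|=\rho}f\,dS\Big)d\rho .
\]
We apply the Plancherel theorem in $k$, and then the Cauchy--Schwarz inequality
on the sphere together with the second bound in \eqref{sphere}:
\begin{align*}
\int_0^\infty\big|[K^{(j)}(k)f](x)\big|^2dk
&\le C|V(x)|^2\int_0^\infty\rho^{2j-2}\Big|\int_{|y-x|=\rho}f\,dS\Big|^2d\rho\\
&\le C|V(x)|^2\int|x-y|^{2j-2}\jp y^{2\si-2}|f(y)|^2dy .
\end{align*}
Now multiply by $\jp x^{2(s+2-j)}$ and integrate in $x$. The result is at most
$C\int I_j(y)\jp y^{2\si-2}|f(y)|^2dy$, and \eqref{smooth} follows from
\eqref{I}.
\end{proof}

\section{Perturbed Klein--Gordon equation}

From now on we assume \eqref{V} and \eqref{SC}.

\subsection{Spectral properties}\label{sec:sp}

Let $R(z)=(H-z)^{-1}$. We use the following classical facts, which are valid
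for every $s>1/2$.

\medskip\noindent
{\bf A1} (\cite{Ka59}, \cite[Theorems 4.1 and 4.2]{A},
\cite[Chapter XIII]{RS}). The spectrum of $H$ consists of $[0,\infty)$ and
finitely many negative eigenvalues $\zeta_1,\dots,\zeta_N$ of finite
multiplicity. There are no positive eigenvalues. As $\ve\to0+$, the operators
$R_0(\lambda\pm i\ve)$ and $R(\lambda\pm i\ve)$ converge in
$\cL(L^2_s,L^2_{-s})$, locally uniformly in $\lambda>0$.

\smallskip\noindent
{\bf A2} (\cite[Appendix A]{A}).
$\|R_0(k^2+i0)\|_{\cL(L^2_s,L^2_{-s})}\to0$ as $k\to\infty$.

\medskip\noindent
A zero eigenfunction of $H$ would belong to $\mathbf M$. Hence $P_c$ is the
spectral projector of $H$ onto $(0,\infty)$.

\begin{lemma}\label{Linv}
For $l=0,1,2$ and $k\ge0$, the operator $1+K(k)$ is invertible in $Y_l$. The
inverse is norm continuous and uniformly bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
For nonreal $z$, the operators $1+VR_0(z)$ and $1-VR(z)$ are mutually inverse in
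$Y_l$. By {\bf A1} this persists as $z\to k^2+i0$ with $k>0$.

For $k=0$, by the Fredholm alternative, it suffices to show that $g\in Y_0$ and
$g+VA_0g=0$ imply $g=0$. Put $\psi=A_0g$. By the first bound in \eqref{I},
$A_0:L^2_\tau\to L^2_{-\tau'}$ is a Hilbert--Schmidt operator whenever both
$\tau,\tau'$ exceed $1/2$ and one of them exceeds $3/2$. Hence
$\psi\in L^2_{-s-1}$, so $g=-V\psi\in Y_1$, and therefore $\psi\in L^2_{-\tau}$
for all $\tau>1/2$. Moreover, $\nabla\psi\in L^2$ because
$\hat g\in L^2\cap L^\infty$. Since $\psi=-A_0V\psi$, we conclude that
$\psi\in\mathbf M$. Thus $\psi=0$ and $g=0$.

Finally, $K(k)$ is continuous in $\cL(Y_l,Y_l)$ by Lemma \ref{LK}, and it tends
to zero as $k\to\infty$ by {\bf A2}. This gives the last assertion.
\end{proof}

For $f\in L^2_\infty$ we define the distorted Fourier transform by
\[
Ff(k)=\ga(k)(1+K(k))^{-1}f,\qquad k\ge0.
\]
The next lemma is standard \cite{I,A}; we include its short proof.

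\begin{lemma}\label{LF}
Let $f,g\in\cS$. Then $FHf(k)=k^2Ff(k)$ for $k>0$, and
\begin{equation}\label{rep}
(\varphi(H)P_cf,g)=\int_0^\infty\varphi(k^2)\big(Ff(k),Fg(k)\big)_X\,dk
\end{equation}
for every continuous function $\varphi$ on $[0,\infty)$ with
$|\varphi(\lambda)|\le C(1+\lambda)$.
\end{lemma}

\begin{proof}
Put $u=(-\Delta-k^2)f$. Then $R_0(k^2+i0)u=f$, so $(H-k^2)f=(1+K(k))u$. Also
$\ga(k)u=0$, since $\hat u$ vanishes on the sphere $|\xi|=k$. This proves the
first assertion.

Let $z=k^2+i\ve$ and $f_z=(1-VR(z))f$, so that $R(z)f=R_0(z)f_z$. The first
resolvent identity, for $R$ and for $R_0$, gives
\[
\big([R(z)-R(\bar z)]f,g\big)=2i\ve\big(R(z)f,R(z)g\big)
=\big([R_0(z)-R_0(\bar z)]f_z,g_z\big).
\]
As $\ve\to0+$, we have $f_z\to(1+K(k))^{-1}f$ in $Y_0$, and likewise for $g_z$.
The operator $R_0(z)-R_0(\bar z)$ tends to the operator with the kernel
$i\sin(k|x-y|)/(2\pi|x-y|)$, which equals $(\pi i/k)\ga(k)^*\ga(k)$. By Stone's
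formula, the spectral measure of the pair $f,g$ has the density
$(2k)^{-1}(Ff(k),Fg(k))_X$ at $\lambda=k^2>0$. Since $d\lambda=2k\,dk$, we obtain
\eqref{rep}.
\end{proof}

The following estimate is the main point of the paper.

\begin{pro}\label{key}
For $p=-1,0,1$ and $f\in\cS$,
\begin{equation}\label{reg}
\|\om^pFf\|_{\cZ}\le C\|f\|_{H^p_\si}.
\end{equation}
\end{pro}

\begin{proof}
\textit{Step i)} We first prove \eqref{reg} for $p=0$ and all
$f\in L^2_\infty$. Write
\[
h(k)=(1+K(k))^{-1}f=f+r(k),\qquad Ff=\ga f+\ga r.
\]
The term $\ga f$ is covered by Lemma \ref{Lga} ii). For the remainder we claim
that $r\in C^j([0,\infty);Y_{2-j})$ for $j=0,1,2$, and that
\begin{equation}\label{sys}
\begin{aligned}
(1+K)\,r&=-Kf&&\text{in }Y_2,\\
(1+K)\,r'&=-K'f-K'r&&\text{in }Y_1,\\
(1+K)\,r''&=-K''f-K''r-2K'r'&&\text{in }Y_0.
\end{aligned}
\end{equation}
The case $j=0$ is clear from Lemma \ref{Linv}. Let $D_\ve$ denote the difference
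quotient in $k$ with step $\ve$. The equations $(1+K)h=f$ and, once it is
established, $(1+K)h'=-K'h$ give
\begin{align*}
(1+K(k+\ve))D_\ve h&=-(D_\ve K)h,\\
(1+K(k+\ve))D_\ve h'&=-(D_\ve K')h-(D_\ve K)h'-K'(k+\ve)D_\ve h.
\end{align*}
By Lemmas \ref{LK} i) and \ref{Linv}, we may let $\ve\to0$ in the first line in
$Y_1$, and then in the second line in $Y_0$. The limits are continuous in $k$,
and the claim follows.

The same two lemmas, applied to the three lines of \eqref{sys} in turn, bound
$r$, $r'$ and $r''$. Together with the Leibniz rule and Lemma \ref{Lga} i), they
yield, uniformly in $k\ge0$,
\[
\sum_{j=0}^2\|(\ga r)^{(j)}(k)\|_X
\le C\sum_{j=0}^2\|r^{(j)}(k)\|_{Y_{2-j}}
\le C\sum_{j=0}^2\|K^{(j)}(k)f\|_{Y_{2-j}}.
\]
We square this inequality, integrate in $k$, and use \eqref{smooth}. Since
$\ga(0)=0$, we get $\|\ga r\|_{\cZ}\le C\|f\|_{L^2_\si}$.

\step{ii} Next we prove \eqref{reg} for $p=\pm2$ and $f\in\cS$. By Lemma
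\ref{LF}, $\om^2Ff=F(H+m^2)f$, so the case $p=2$ follows from Step i). For
$p=-2$, put $u=(1-\Delta)^{-1}f\in\cS$. Then $f=(H+1)u-Vu$, and hence
\[
\om^{-2}Ff=\om^{-2}(k^2+1)Fu-\om^{-2}F(Vu).
\]
Both scalar factors are bounded together with their derivatives, and
$\|u\|_{L^2_\si}=\|f\|_{H^{-2}_\si}$. So Step i) applies again.

\step{iii} It remains to interpolate. Since $|\pa_k^j\om^p|\le C\om^p$ for every
real $p$, the norm $\|\om^pb\|_{\cZ}$ is equivalent to
$\sum_{j\le2}\|\om^pb^{(j)}\|_{L^2(0,\infty;X)}$. Thus \eqref{reg} says that the
three operators $\hat u\mapsto\pa_k^jF(\jp x^{-\si}u)$, $j=0,1,2$, are bounded
\[
\text{from }\ L^2(\R^3,\jp\xi^{2p}d\xi)\quad\text{to }\
L^2\big((0,\infty)\times S^2,\ \om^{2p}dk\,d\theta\big).
\]
By the Stein--Weiss theorem \cite[Theorem 5.4.1]{BL}, an operator that is bounded
from $L^2(w_n)$ to $L^2(v_n)$ for $n=0,1$ is also bounded from
$L^2(w_0^{1-\alpha}w_1^\alpha)$ to $L^2(v_0^{1-\alpha}v_1^\alpha)$ for
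$0<\alpha<1$. Hence Step ii) implies \eqref{reg} for all $|p|\le2$.
\end{proof}

\subsection{Time decay}

The operator $\cH$ acts in $\cF_0$ and commutes with $P_c\oplus P_c$. On the
range of $P_c$, let $B=\sqrt{H+m^2}\ge m$. On the range of $P_c\oplus P_c$, the
operator $\cH$ is self-adjoint for the equivalent norm
$(\|B\psi\|^2+\|\dot\psi\|^2)^{1/2}$, and its spectrum is
$(-\infty,-m]\cup[m,\infty)$. The complementary subspace is finite dimensional.
It is the sum of the spaces $\ker(H-\zeta_n)\oplus\ker(H-\zeta_n)$, on which
\begin{equation}\label{block}
\cH=\begin{pmatrix}0&i\\-i(m^2+\zeta_n)&0\end{pmatrix}.
\end{equation}
Thus the eigenvalues of $\cH$ form the set
$\Sigma=\{\pm\sqrt{m^2+\zeta_n}:\ n=1,\dots,N\}$. If $P_J$ denotes the Riesz
projector of $\om_J\in\Sigma$, then
\[
\cP_c=1-\sum_{\om_J\in\Sigma}P_J=P_c\oplus P_c.
\]

\begin{theorem}\label{main}
Assume \eqref{V} and \eqref{SC}, and let $\si>2$. Then \eqref{decay} holds. In
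particular, if $0\notin\Sigma$, then
\begin{equation}\label{full}
\Big\|e^{-it\cH}-\sum_{\om_J\in\Sigma}e^{-i\om_Jt}P_J\Big\|_{\cL(\cF_\si,\cF_{-\si})}
=O(|t|^{-3/2}),\qquad t\to\pm\infty.
\end{equation}
\end{theorem}

\begin{proof}
Let $f,g\in\cS$, $p,q\in\{-1,0,1\}$ and $|t|\ge1$. By \eqref{rep},
\[
(B^{p+q}e^{\pm itB}P_cf,g)
=\int_0^\infty e^{\pm it\om(k)}\big(\om^pFf,\ \om^qFg\big)_X\,dk.
\]
By Lemma \ref{osc} below and Proposition \ref{key}, the modulus of this integral
is at most $C|t|^{-3/2}\|f\|_{H^p_\si}\|g\|_{H^q_\si}$. By duality,
\begin{equation}\label{pq}
\|B^{p+q}e^{\pm itB}P_cf\|_{H^{-q}_{-\si}}\le C|t|^{-3/2}\|f\|_{H^p_\si}.
\end{equation}
On the other hand,
\[
e^{-it\cH}\cP_c=
\begin{pmatrix}\cos tB&B^{-1}\sin tB\\-B\sin tB&\cos tB\end{pmatrix}\cP_c .
\]
We apply \eqref{pq} with $(p,q)=(1,-1)$ and $(0,-1)$ to the first row, and with
$(p,q)=(1,0)$ and $(0,0)$ to the second row. This gives \eqref{decay} for data in
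$\cS\oplus\cS$, and hence for all data in $\cF_\si$ by density.

If $0\notin\Sigma$, the matrices \eqref{block} are diagonalizable. Then
$e^{-it\cH}P_J=e^{-i\om_Jt}P_J$, and \eqref{full} is the same as \eqref{decay}.
\end{proof}

\begin{remark}
The condition $0\notin\Sigma$ is not stated in \cite[Theorem 3.7]{KK}, but it is
necessary for the form \eqref{full}. If $H\phi=-m^2\phi$ with $\phi\ne0$, then
\eqref{block} is a Jordan block and $t\phi(x)$ solves \eqref{KG}. In that case
the term with $\om_J=0$ must be read as $e^{-it\cH}P_J=(1-it\cH)P_J$. With this
reading \eqref{full} again coincides with \eqref{decay}, which we have proved in
all cases.
\end{remark}

\appendix
\section{Appendix: an oscillatory integral}

\begin{lemma}\label{osc}
For $b,c\in\cZ$ and $|t|\ge1$,
\[
\Big|\int_0^\infty e^{it\om(k)}\big(b(k),c(k)\big)_X\,dk\Big|
\le C|t|^{-3/2}\|b\|_{\cZ}\|c\|_{\cZ}.
\]
\end{lemma}

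\begin{proof}
Let $\|b\|_{\cZ}=\|c\|_{\cZ}=1$. Put $u=(b,c)_X$ and $w=\|b''\|_X+\|c''\|_X$, so
that $\|w\|_{L^2}\le2$. By the Cauchy--Schwarz inequality, $u$, $u'$ and $u''$
have $L^1(0,\infty)$ norms at most $C$. In particular, $u$ and $u'$ vanish at
infinity. By the Sobolev embedding, $b'$ and $c'$ are bounded. Since
$b(0)=c(0)=0$, it follows that
\[
|u|\le Ck^2,\qquad |u'|\le Ck,\qquad |u''|\le C(1+kw).
\]
Let $a=1/\om'=\om/k$. For $j=0,1,2$ we have $|a^{(j)}|\le Ck^{-1-j}$ on $(0,1]$,
and $|a^{(j)}|\le C$ on $[1,\infty)$. Hence the functions $u_1=(au)'$ and
$u_2=(au_1)'$ satisfy $\|u_2\|_{L^1(1,\infty)}\le C$, and on $(0,1]$
\[
|au|\le Ck,\qquad |au_1|\le Ck^{-1},\qquad |u_2|\le C(k^{-2}+k^{-1}w).
\]

Now take $\delta=|t|^{-1/2}$. The integral over $(0,\delta)$ is at most
$C\delta^3$. On $(\delta,\infty)$ we integrate by parts twice, using
$e^{it\om}=(it)^{-1}a\,\pa_ke^{it\om}$:
\[
\Big|\int_\delta^\infty e^{it\om}u\,dk\Big|
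\le\frac{|(au)(\delta)|}{|t|}+\frac{|(au_1)(\delta)|}{t^2}
+\frac1{t^2}\int_\delta^\infty|u_2|\,dk
\le C\Big(\frac\delta{|t|}+\frac1{\delta t^2}\Big).
\]
Here we used $\int_\delta^1k^{-1}w\,dk\le2\delta^{-1/2}\le2\delta^{-1}$. Each of
$\delta^3$, $\delta/|t|$ and $1/(\delta t^2)$ equals $|t|^{-3/2}$.
\end{proof}

\end{document}
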